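\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

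\title[Divergent trajectories via Brouwer's theorem]{Topologically Big Divergent Trajectories via Brouwer's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider divergent $A$-orbits in $G/\Gamma$, where $G$ is the group of real points of a semisimple $\QQ$-group, $\Gamma$ is an arithmetic subgroup, and $A$ is a subgroup of an $\RR$-split torus.
Solan and Tamam proved Weiss' conjecture that if $\dim A$ equals the $\QQ$-rank, then finitely many rational vectors account for the divergence of any such orbit.
We give a short proof of their theorem. The same argument recovers Weiss' theorem that groups of larger dimension have no divergent orbits.
Apart from basic structure theory, we use only the existence of Siegel fundamental sets and Brouwer's fixed point theorem.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\bG$ is a connected semisimple algebraic $\QQ$-group, $G$ is its group of real points, and $\Gamma\subset\bG(\QQ)$ is an arithmetic subgroup, such as $\bG(\ZZ)$.
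We write $r:=\rank_\QQ\bG$ and assume that $r\ge1$, since otherwise $G/\Gamma$ is compact.
Diagonal orbits which escape to infinity in $G/\Gamma$ have drawn attention ever since Dani \cite{dani} related them to singular systems of linear forms.
Some of them escape for a transparent algebraic reason and others do not. Which kinds occur depends on the dimension of the acting group.

To be precise, let $T$ be the group of real points of a maximal $\RR$-split torus of $\bG$, and let $A\subset T$ be a closed subgroup.
For almost $\QQ$-simple $\bG$, the following trichotomy was predicted by Weiss \cite[Conjecture 4.11]{Weiss} and is now known (the terms are defined in \S\ref{sec: divergence}).
\begin{itemize}
\item For $\dim A>r$, no $A$-orbit diverges.
\item For $\dim A=r$, every divergent $A$-orbit diverges obviously.
\item For $0<\dim A<r$, some $A$-orbits diverge, but not obviously.
\end{itemize}
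The first part is due to Weiss \cite{Weiss2}, following work of Chatterjee and Morris \cite{CM} for $r\le2$, and the third is due to Tamam \cite{tamam}.
The second part was obtained by Tomanov and Weiss \cite{TW} when $r=\rank_\RR\bG$, by Hattori \cite{Hattori} when $r=1$, and by Solan and Tamam \cite{ST} for every semisimple $\bG$.
The purpose of this paper is to give a simpler proof of this last result.

We keep the outline of \cite{ST}, which builds on \cite{Weiss2}.
Given a divergent orbit, one covers $A$ by a bounded set $U_0$ and by open sets indexed by rational vectors, at most $r$ of the latter containing any given point.
A covering theorem then produces $r+1$ sets with a common point, and $U_0$ has to be one of them.
In \cite{ST} the covering theorem, a descendant of results of McMullen \cite{Mc} and Solan \cite{S}, is proved by comparing two \v{C}ech--de Rham double complexes of boundedly supported forms.
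Its hypotheses are verified by enclosing the sets of the cover in `bordered' sets, which depend on the rate of divergence and need not be convex, and by determining the homotopy types of these sets and of their ends.

Both steps can be avoided by treating one direction in $A$ at a time.
Once a direction is fixed, it is enough to remember a single weight of each rational vector, and the required covering theorem follows in a few lines from Brouwer's theorem.

\subsection{Divergence}\label{sec: divergence}

For $g\in G$ we write $\pi(g)$ for the point $g\Gamma$ of $G/\Gamma$.

\begin{de}[Divergence]
The trajectory $A\pi(g)$ \emph{diverges} if the map $A\to G/\Gamma$, $a\mapsto a\pi(g)$, is proper.
\end{de}

\begin{de}[Obvious divergence, \cite{Weiss}]
The trajectory $A\pi(g)$ diverges \emph{obviously} if one can find finitely many $\QQ$-representations $\varrho_k:G\to\GL(W_k)$ and non-zero vectors $w_k\in W_k(\QQ)$ with the following property: every divergent sequence in $A$ has a subsequence $(a_i)$ such that $\varrho_k(a_ig)w_k\to0$ for some $k$.
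\end{de}

The statement we prove combines \cite[Theorem 1.3]{ST} with the main result of \cite{Weiss2}.

\begin{thm}\label{thm: main}
If $\dim A\ge r$ and $A\pi(g)$ diverges, then $\dim A=r$ and the divergence is obvious.
\end{thm}

\begin{remark}[The form of the vectors]
The vectors we find are $\bG(\QQ)$-translates of highest weight vectors in the $\QQ$-fundamental representations used in \cite{ST}.
So we also obtain the refinement in \cite[Remark 1.4]{ST}, that the trajectory is degenerate.
\end{remark}

The paper \cite{ST} also contains results on the intersection of orbits with deformation retracts of $G/\Gamma$. We do not discuss them here.

\subsection{Overview of the paper}
The proof has two independent ingredients.
\begin{itemize}
\item {\bf Reduction theory:}
In \S\ref{sec: criterion} we attach $r$ lattices to each point of $G/\Gamma$, and show that near infinity one of them has a very short vector which, up to sign, is its only shortest vector.
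This variant of the compactness criterion of \cite{TW} replaces the results of \cite{TW,KW} that are quoted in \cite{ST}.
It yields a cover, constructed in \S\ref{sec: cover}, whose multiplicity is at most $r$ by its very definition.
\item {\bf Topology:}
In \S\ref{sec: covering} we prove a covering theorem for a ball, in which every set is labelled by one linear functional.
\end{itemize}
In \S\ref{sec: proof} we choose the labels and deduce Theorem \ref{thm: main}.

\section{A compactness criterion}\label{sec: criterion}

The aim of this section is Proposition \ref{prop: criterion}, which we derive directly from Borel's reduction theory.

Let $\bS$ be a maximal $\QQ$-split torus of $\bG$, and put $\fg:=\Lie(G)$ and $\fs:=\Lie(\bS(\RR))$.
Choose simple $\QQ$-roots $\alpha_1,\dots,\alpha_r$. They form a basis of $\fs^*$. Set
\[\fs^-:=\{s\in\fs:\alpha_j(s)\le0\text{ for all }j\}.\]

\begin{thm}[{Borel \cite[Th\'eor\`eme 13.1]{borel}}]\label{thm: reduction}
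There are a compact set $L\subset G$ and a finite set $C\subset\bG(\QQ)$ such that $G=L\exp(\fs^-)\,C\,\Gamma$.
\end{thm}

In \cite{borel} this is stated with a Siegel set $Ka_0\exp(\fs^-)\omega$ in place of $L\exp(\fs^-)$. Here $K$ is a maximal compact subgroup, $a_0\in\exp(\fs)$, and $\omega$ is a compact subset of the minimal $\QQ$-parabolic subgroup defined by the positive roots.
The form above follows because the sets $\exp(s)\omega\exp(-s)$, $s\in\fs^-$, are uniformly bounded.

Fix $1\le j\le r$. Let $\Phi_j$ be the set of positive $\QQ$-roots in which $\alpha_j$ occurs with a non-zero coefficient. Then
\begin{equation}\label{eq: roots}
\beta(s)\le\alpha_j(s)\le0\qquad\text{for all }\beta\in\Phi_j,\ s\in\fs^-.
\end{equation}
Let $\fu_j:=\bigoplus_{\beta\in\Phi_j}\fg_\beta$ and $\fu_j^-:=\bigoplus_{\beta\in\Phi_j}\fg_{-\beta}$.
We have $\fg=\fu_j^-\oplus\fq_j$, where $\fq_j$ is the maximal $\QQ$-parabolic subalgebra normalizing $\fu_j$.
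Put $d_j:=\dim\fu_j$, and pick a non-zero rational vector $\bp_j$ in the line $\bigwedge^{d_j}\fu_j\subset\bigwedge^{d_j}\fg$.
Its $\fs$-weight, denoted $\chi_j$, is the sum of the roots in $\Phi_j$, counted with multiplicities.

Let $V_j$ be the $\fg$-submodule generated by $\bp_j$.
It is defined over $\QQ$, and it is $G$-invariant because $\bG$ is connected.
As in \cite{ST}, we call $V_1,\dots,V_r$ the \emph{$\QQ$-fundamental representations}.
We denote the action of $h\in G$ on $x\in V_j$ by $hx$.

Since $\fq_j$ preserves the line $\RR\bp_j$, the Poincar\'e--Birkhoff--Witt theorem shows that $V_j$ is generated by $\bp_j$ as a $\fu_j^-$-module. Hence
\begin{equation}\label{eq: splitting}
V_j=\RR\bp_j\oplus V_j',
\end{equation}
where $V_j'$ is a sum of $\fs$-weight spaces whose weights have the form $\chi_j-\beta_1-\dots-\beta_m$, with $m\ge1$ and $\beta_i\in\Phi_j$.
This splitting is defined over $\QQ$, because $\bS$ is $\QQ$-split.
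By \eqref{eq: roots}, for every $s\in\fs^-$ and every weight $\mu$ of $V_j'$,
\begin{equation}\label{eq: gap}
\chi_j(s)\le\alpha_j(s)\qquad\text{and}\qquad\mu(s)\ge\chi_j(s)-\alpha_j(s).
\end{equation}

Fix any norm on $V_j$, and a $\Gamma$-invariant lattice $\Lambda_j\subset V_j(\QQ)$, which exists since $\Gamma$ is arithmetic.
Each of the lines $\RR q\bp_j$, $q\in\bG(\QQ)$, contains two primitive vectors of $\Lambda_j$.
Choose one of the two on each line, and let $\calr_j$ be the set of chosen vectors.
Let $\calr$ be the disjoint union of $\calr_1,\dots,\calr_r$.

\begin{de}
A vector $v\in\calr_j$ is \emph{shortest for} $h\in G$ if
\[\norm{hv}<\norm{hw}\qquad\text{for all }w\in\Lambda_j\setminus\{0,v,-v\}.\]
\end{de}

\begin{prop}[Compactness criterion]\label{prop: criterion}
For every $\varepsilon>0$ there is a compact set $K_\varepsilon\subset G/\Gamma$ such that whenever $\pi(h)\notin K_\varepsilon$, some $v\in\calr$ is shortest for $h$ and satisfies $\norm{hv}<\varepsilon$.
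\end{prop}

\begin{proof}
Using Theorem \ref{thm: reduction}, write $h=l\exp(s)c\gamma$ with $l\in L$, $s\in\fs^-$, $c\in C$ and $\gamma\in\Gamma$.
Choose $j$ for which $t:=-\alpha_j(s)$ is largest, and let $v\in\calr_j$ be the vector with $c\gamma v\in\RR\bp_j$.
The lattice $c\gamma\Lambda_j=c\Lambda_j$ is one of finitely many lattices in $V_j(\QQ)$, and $l$ lies in a fixed compact set. For this reason, the implied constants below do not depend on $h$.

The vector $c\gamma v$ generates $c\Lambda_j\cap\RR\bp_j$, so by \eqref{eq: gap},
\[\norm{hv}\ll e^{\chi_j(s)}\le e^{-t}.\]
Now let $w\in\Lambda_j\setminus\ZZ v$. As $v$ is primitive, the component $w'$ of $c\gamma w$ in $V_j'$ is non-zero.
The splitting \eqref{eq: splitting} is rational, so the projection of $c\Lambda_j$ to $V_j'$ is discrete, and thus $\norm{w'}\gg1$. Using \eqref{eq: gap} again, we get
\[\norm{hw}\gg\norm{\exp(s)w'}\gg e^{\chi_j(s)+t}\gg e^{t}\norm{hv}.\]

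Consequently, there is $t_\varepsilon$ such that if $t>t_\varepsilon$, then $v$ is shortest for $h$ and $\norm{hv}<\varepsilon$.
If $t\le t_\varepsilon$, then $s$ belongs to the compact set $D\subset\fs$ defined by $-t_\varepsilon\le\alpha_i\le0$ for all $i$.
So we may take $K_\varepsilon:=\pi(L\exp(D)C)$.
\end{proof}

\section{Construction of a cover}\label{sec: cover}

In this section we fix a divergent trajectory $A\pi(g)$ and record which vectors are shortest along it.

Write $T=Z\times\exp(\ft)$, where $\ft:=\Lie(T)$ and $Z$ is finite.
Let $\fa$ be the linear span of the projection of $A$ to $\ft$, equipped with a Euclidean norm.
When $A$ has finitely many components, $\fa$ is just $\Lie(A)$.
In general $\dim\fa\ge\dim A$, and the projection of $A$ is a closed subgroup which is cocompact in its span $\fa$.
Thus $\exp(\fa)\subset QA$ for a compact set $Q\subset T$, and so the map $y\mapsto\exp(y)\pi(g)$ is proper on $\fa$.

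For $v\in\calr$ define
\[U_v:=\{y\in\fa: v\text{ is shortest for }\exp(y)g\}.\]

\begin{lem}\label{lem: cover}
The sets $U_v$, $v\in\calr$, are open and have the following properties.
\begin{enumerate}
\item\label{it: multiplicity} Every point of $\fa$ lies in $U_v$ for at most $r$ vectors $v$.
\item\label{it: finite} Every bounded subset of $\fa$ meets $U_v$ for only finitely many $v$.
\item\label{it: short} For every $\varepsilon>0$ there is $R_\varepsilon>0$ such that each $y\in\fa$ with $\norm y\ge R_\varepsilon$ lies in some $U_v$ with $\norm{\exp(y)gv}<\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $v\in\calr_j$ is shortest for $h$.
Since $h\Lambda_j$ is discrete, there is $\eta>1$ such that $\eta^2\norm{hv}<\norm{hw}$ for all $w\in\Lambda_j\setminus\{0,\pm v\}$.
Any $k\in G$ close enough to the identity distorts the norm by a factor of at most $\eta$, so $v$ is shortest for $kh$ as well. Hence $U_v$ is open.

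By definition, at most one element of each $\calr_j$ is shortest for a given $h$, which gives \eqref{it: multiplicity}.
For \eqref{it: finite}, fix a non-zero $w_j\in\Lambda_j$. If $v\in\calr_j$ is shortest for $h$, then $\norm{hv}\le\norm{hw_j}$. As $h$ ranges over a compact set, this confines $v$ to a bounded, and therefore finite, subset of $\Lambda_j$.
Finally, \eqref{it: short} follows from Proposition \ref{prop: criterion} and the properness of $y\mapsto\exp(y)\pi(g)$.
\end{proof}

So far the norms were arbitrary. The torus $T$ is $\RR$-split, so $V_j$ is the direct sum of its $\fa$-weight spaces.
Let $\varphi_\lambda$ be the projection to the space of weight $\lambda\in\fa^*$.
From now on we use norms which satisfy $\norm x=\max_\lambda\norm{\varphi_\lambda(x)}$.
For $v\in\calr$, let $\Psi_v$ be the finite non-empty set of weights $\lambda$ with $\varphi_\lambda(gv)\ne0$. Then
\begin{equation}\label{eq: norm}
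\norm{\exp(y)gv}=\max_{\lambda\in\Psi_v}e^{\lambda(y)}\norm{\varphi_\lambda(gv)}\qquad\text{for all }y\in\fa.
\end{equation}

\section{Covering theorem}\label{sec: covering}

All the topology we need is contained in the following statement.

\begin{thm}\label{thm: covering}
Let $B\subset\RR^n$ be the closed Euclidean ball of radius $R>0$ around $0$.
Let $(U_i)_{i\in I}$ be open sets which cover $B$, and let $(\lambda_i)_{i\in I}$ be linear functionals on $\RR^n$.
Assume that every $y\in\partial B$ lies in some $U_i$ with $\lambda_i(y)<0$.
Then for every non-zero $u\in\RR^n$ there are distinct indices $i_0,\dots,i_n$ such that
\[U_{i_0}\cap\dots\cap U_{i_n}\ne\emptyset\qquad\text{and}\qquad\lambda_{i_0}(u)<0.\]
\end{thm}

This is a result of Knaster--Kuratowski--Mazurkiewicz type, and the tools in its proof are classical.
The map $X$ below is the usual one in that subject (see \cite{Musin}), and the second paragraph is the standard lemma on zeros of vector fields (see \cite[\S9.1]{Evans}).
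A partition of unity was also applied to divergent orbits in \cite{CM}, together with the Borsuk--Ulam theorem.

\begin{proof}
We identify functionals with vectors by means of the inner product.
Remove from each $U_i$ the closed set $\{y\in\partial B:\lambda_i(y)\ge0\}$.
By assumption, the resulting open sets still cover $B$.
Choose a finite subcover, indexed by $J\subset I$, and a continuous partition of unity $(\psi_i)_{i\in J}$ on $B$ subordinate to it. The map
\[X:B\to\RR^n,\qquad X(y):=\sum_{i\in J}\psi_i(y)\lambda_i,\]
satisfies $\langle X(y),y\rangle<0$ on $\partial B$. By compactness, there is $\delta>0$ such that
\begin{equation}\label{eq: inward}
\langle X(y)-z,y\rangle<0\qquad\text{whenever }y\in\partial B\text{ and }\norm z<\delta.
\end{equation}

Every $z$ with $\norm z<\delta$ is a value of $X$.
Indeed, otherwise
\[y\mapsto R\,\frac{X(y)-z}{\norm{X(y)-z}}\]
is a continuous map from $B$ to itself, and by Brouwer's theorem it has a fixed point $y$.
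Then $y\in\partial B$ and $X(y)-z$ is a positive multiple of $y$, contrary to \eqref{eq: inward}.

The affine span of at most $n$ points is a proper affine subspace of $\RR^n$, and finitely many such subspaces cannot cover a non-empty open set.
So we can choose $z$ with $\norm z<\delta$ and $\langle z,u\rangle<0$ which is not a convex combination of $n$ or fewer of the $\lambda_i$, $i\in J$.
Take $y\in B$ with $X(y)=z$.
Then $\psi_i(y)>0$ for at least $n+1$ indices $i$, and $y\in U_i$ for each of them.
Since $\sum_i\psi_i(y)\lambda_i(u)=\langle z,u\rangle<0$, one of these indices satisfies $\lambda_i(u)<0$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

Assume that $\dim A\ge r$ and that $A\pi(g)$ diverges. We use the notation of \S\ref{sec: cover} and put $n:=\dim\fa$, so that $n\ge\dim A\ge r$.
With $R_1$ as in Lemma \ref{lem: cover}\eqref{it: short}, let
\[U_0:=\{y\in\fa:\norm y<R_1\},\qquad F:=\{v\in\calr:U_v\cap U_0\ne\emptyset\}.\]
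By Lemma \ref{lem: cover}, the set $F$ is finite, and $U_0$ together with the sets $U_v$, $v\in\calr$, forms an open cover of $\fa$.
We will show that every direction in $\fa$ contracts one of the vectors $gv$, $v\in F$.

\begin{prop}\label{prop: direction}
We have $n=r$, and for every non-zero $u\in\fa$ there is $v\in F$ such that $\lambda(u)<0$ for all $\lambda\in\Psi_v$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: main} assuming Proposition \ref{prop: direction}]
From $n=r$ we get $\dim A=r$.
The function $y\mapsto\min_{v\in F}\max_{\lambda\in\Psi_v}\lambda(y)$ is continuous, positively homogeneous, and negative on the unit sphere of $\fa$.
Hence it is at most $-\theta\norm y$ for some $\theta>0$.
Every $a\in A$ has the form $z\exp(y)$, with $z$ in the finite group $Z$ and $y\in\fa$. So \eqref{eq: norm} gives a constant $M$, independent of $a$, such that
\[\min_{v\in F}\norm{agv}\le Me^{-\theta\norm y}.\]
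Along a divergent sequence in $A$ the right-hand side tends to $0$.
As $F$ is finite, there is a subsequence $(a_i)$ along which the minimum is attained by one and the same $v\in F$. Then $a_igv\to0$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: direction}]
Fix a non-zero $u\in\fa$. Label $U_0$ by $\lambda_0:=0$, and label each $U_v$ by a weight $\lambda_v\in\Psi_v$, chosen as follows.
\begin{itemize}
\item If $v\in F$, choose $\lambda_v$ so that $\lambda_v(u)$ is as large as possible.
\item If $v\notin F$, choose $\lambda_v$ so that $\norm{\varphi_{\lambda_v}(gv)}=\norm{gv}$.
\end{itemize}
Since $F$ is finite and the lattices $g\Lambda_j$ are discrete,
\[\kappa:=\inf_{v\in\calr}\norm{\varphi_{\lambda_v}(gv)}>0.\]

Let $B\subset\fa$ be the closed ball of radius $R_\kappa$ around $0$.
By Lemma \ref{lem: cover}\eqref{it: short} and \eqref{eq: norm}, every $y\in\partial B$ lies in some $U_v$ for which
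\[\kappa e^{\lambda_v(y)}\le\norm{\exp(y)gv}<\kappa,\]
and therefore $\lambda_v(y)<0$.
Thus Theorem \ref{thm: covering} applies. It provides $n+1$ distinct indices in $\calr\cup\{0\}$ whose sets have a common point, and one of whose labels is negative at $u$.

By Lemma \ref{lem: cover}\eqref{it: multiplicity}, at most $r$ of these indices belong to $\calr$.
Since $n\ge r$, it follows that $n=r$ and that one of the indices is $0$.
The sets of the remaining indices meet $U_0$, so those indices belong to $F$.
As $\lambda_0(u)=0$, we conclude that $\lambda_v(u)<0$ for some $v\in F$.
By the choice of $\lambda_v$, this means that $\lambda(u)<0$ for all $\lambda\in\Psi_v$.
\end{proof}

\end{document}
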